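\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}

\title{A Wiener Criterion and Pointwise Potential Estimates\\
for Systems of Nonlocal Equations in Peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Wiener's criterion for the strongly coupled system of linearized bond-based peridynamics with a kernel of order $2s$. In dimensions $2\le d\le10$, for all $0<s<1$, any horizon and H\"older coefficients, a boundary point of an arbitrary bounded open set is regular if and only if the Wiener integral of the Riesz capacity diverges. Solutions are bounded pointwise by the Riesz potential of the load, with no assumption on the boundary. For homogeneous materials we also prove the Agmon--Miranda maximum principle in every bounded Lipschitz domain. The criterion is false in high dimensions, and for $s\le1/2$ we find the exact threshold: it holds in all bounded open sets if and only if $s(d-2s)^2<8d(1+2s)$. For $s=1/2$ this means $d\le33$. The main tool is a weighted inequality for a Marcinkiewicz-type integral, with the fundamental matrix as the weight.
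\end{abstract}

\section{Introduction}

Peridynamics, introduced by Silling \cite{Silling}, replaces the differential equations of continuum mechanics by integral equations. These make sense without any smoothness of the displacement or of the body. In the linearized bond-based theory, two points $x,y$ are joined by a spring that reacts only to the component of the relative displacement $u(x)-u(y)$ along $x-y$. For a kernel of fractional type, a body $\Omega\subset\R^d$ that is clamped on its complement and loaded by a force $F$ is in equilibrium when
\begin{equation}\label{main}
\LL_Au(x):=\mathrm{P.V.}\int_{\R^d}A(x,y)\,\KK(x-y)\big(u(x)-u(y)\big)\,dy=F(x)\ \text{ in }\Omega,
\qquad u=0\ \text{ in }\R^d\setminus\Omega .
\end{equation}
Here $d\ge2$, $0<s<1$, and
\[
\KK(z)=c_{d,s}\,\frac{z\otimes z}{|z|^{d+2s+2}} .
\]
The coefficient $A$ gives the stiffness of the bonds. It may vanish for bonds longer than a horizon $\mathfrak h$.

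Much is known about this system in Sobolev spaces. For measurable elliptic $A$ and $\Omega=\R^d$, Scott and Mengesha \cite{SM} showed that the Marcinkiewicz-type integral
\begin{equation}\label{ups}
\Upsilon(u)(x)=\Big(\int_{\R^d}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dy\Big)^{1/2}
\end{equation}
of a solution is in $L^p$ for some $p>2$. Mengesha and Salgado \cite{MSal} obtained such a self-improvement up to the boundary of a Lipschitz domain. Interior Schauder estimates for constant coefficients are in \cite{Scott}, and a Calder\'on--Zygmund theory for H\"older coefficients is in \cite{MSSY}. These results leave some basic questions about rough bodies unanswered. Does a bounded load produce a bounded displacement? At which boundary points is the clamping attained continuously? Is the displacement controlled by the maximum of its prescribed exterior values?

For scalar equations such questions are settled by comparison and truncation. Neither applies to \eqref{main}, because $\KK(z)$ is a rank-one matrix that turns with $z$. The same difficulty occurs for the Lam\'e system, the local counterpart of \eqref{main}.

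We have two aims. The first is to answer the three questions in a range of dimensions that includes the physical ones, for every $s$. We show that
\[
|u(x)|\le C\int_\Omega\frac{|F(y)|}{|x-y|^{d-2s}}\,dy
\]
in every bounded open set, that the regular boundary points are exactly those of the fractional Laplacian, and that homogeneous Lipschitz bodies obey a maximum principle. The second aim is to find where this theory ends. In high dimensions the coupling produces unbounded solutions, and for $s\le1/2$ we determine exactly the dimensions in which Wiener's criterion is valid.

Section \ref{s:results} contains the statements and a comparison with earlier work. The weighted inequality is proved in Section \ref{s:weight} and the potential estimate in Section \ref{s:pot}. Section \ref{s:wiener} treats Wiener's criterion and its failure, and Section \ref{s:max} the maximum principle. Two computations are placed in the appendices.

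\section{Statement of main results}\label{s:results}

Throughout we write
\[
\sigma=2s,\qquad \kappa=d-2s,\qquad I_\alpha f(x)=\int_{\R^d}|x-y|^{\alpha-d}f(y)\,dy,\qquad [u]=\|\Upsilon(u)\|_{L^2}.
\]
The coefficient $A$ is measurable and symmetric, and for some $\Lambda\ge1$, $\theta>0$ and all $x,y,z$,
\begin{equation}\label{coef}
0\le A\le\Lambda,\qquad A(z,z)\ge\Lambda^{-1},\qquad |A(x,y)-A(z,z)|\le\Lambda\big(|x-z|+|y-z|\big)^\theta .
\end{equation}
We may and do assume $\theta<s$. Condition \eqref{coef} covers every uniformly H\"older continuous elliptic coefficient multiplied by $\mathbf 1_{\{|x-y|<\mathfrak h\}}$, $0<\mathfrak h\le\infty$. The bilinear form of $\LL_A$ is
\[
\E_A(u,v)=\frac12\iint A(x,y)\big(u(x)-u(y)\big)\cdot\KK(x-y)\big(v(x)-v(y)\big)\,dx\,dy,
\qquad \E_A(u)=\E_A(u,u).
\]
When $A\equiv1$ we drop the subscript. We choose $c_{d,s}$ so that $\LL$ has the Fourier symbol
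\begin{equation}\label{symbol}
|\xi|^\sigma\big(\II+\sigma\,\hat\xi\otimes\hat\xi\big),\qquad \hat\xi=\xi/|\xi| ;
\end{equation}
see \cite[Section 2]{Scott}.

Let $H_0(\Omega)$ be the closure of $C_c^\infty(\Omega;\R^d)$ in $H^s=W^{s,2}(\R^d;\R^d)$. If $\Omega$ is open and bounded, then $\E_A$ is coercive on $H_0(\Omega)$; see \eqref{coercive}.

\begin{definition}
For $F\in L^\infty(\Omega;\R^d)$, the \emph{weak solution} $u=G_\Omega F$ of \eqref{main} is the element of $H_0(\Omega)$ such that $\E_A(u,v)=\int F\cdot v$ for all $v\in H_0(\Omega)$. A point $x_0\in\partial\Omega$ is \emph{regular} if $\|G_\Omega F\|_{L^\infty(B_r(x_0))}\to0$ as $r\to0$, for every such $F$.
\end{definition}

The Riesz capacity of a compact set $K$ is
\[
\capa K=\inf\big\{\|(-\Delta)^{s/2}\phi\|_{L^2}^2:\ \phi\in C_c^\infty(\R^d),\ \phi=1\text{ near }K\big\}.
\]
We measure the thickness of the complement of $\Omega$ by
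\[
\gamma(x,t)=t^{-\kappa}\capa\big(\overline{B_t(x)}\setminus\Omega\big),\qquad
W(x,r)=\int_0^r\gamma(x,t)\,\frac{dt}{t}.
\]
Note that $\gamma\le\capa\overline{B_1}$. We call the pair $(d,s)$ \emph{admissible} if
\begin{equation}\label{adm}
s\le\tfrac12\ \text{ and }\ s(d-2s)^2<8d(1+2s),
\qquad\text{or}\qquad s>\tfrac12\ \text{ and }\ d\le10 .
\end{equation}
Every $s$ is admissible when $d\le10$, and every $s\le1/2$ when $d\le33$.

\begin{theorem}[Potential estimate]\label{t:pot}
Let $(d,s)$ be admissible, let $A$ satisfy \eqref{coef}, and let $\Omega$ be any bounded open set. For bounded $F$, the solution $u=G_\Omega F$ is continuous in $\Omega$, and
\begin{equation}\label{pot}
|u(x)|\le C\int_\Omega\frac{e^{-c\,W(x,|x-y|)}}{|x-y|^{d-2s}}\,|F(y)|\,dy\qquad\text{for all }x\in\Omega .
\end{equation}
The constants $c,C>0$ depend only on $d,s,\theta,\Lambda$ and an upper bound for $\operatorname{diam}\Omega$. If $A\equiv1$, they depend only on $d$ and $s$.
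\end{theorem}

In particular, the Green matrix of every bounded open set is bounded by $C|x-y|^{2s-d}$.

\begin{theorem}[Wiener's criterion]\label{t:wiener}
Under the assumptions of Theorem \ref{t:pot}, a point $x_0\in\partial\Omega$ is regular if and only if
\begin{equation}\label{wiener}
\int_0^1\frac{\capa\big(\overline{B_t(x_0)}\setminus\Omega\big)}{t^{d-2s}}\,\frac{dt}{t}=\infty .
\end{equation}
\end{theorem}

Thus regularity does not depend on the coefficient or the horizon. The next result shows that a restriction on the dimension is necessary.

\begin{theorem}[Failure in high dimensions]\label{t:fail}
Let $A\equiv1$. Suppose that $s\le1/2$ and $s(d-2s)^2\ge8d(1+2s)$, or that $s>1/2$ and $d\ge196$. Then some bounded open set $\Omega$ has a boundary point that satisfies \eqref{wiener} but is not regular. Unless $s(d-2s)^2=8d(1+2s)$, one can arrange that $G_\Omega F$ is unbounded near this point for a smooth bounded $F$.
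\end{theorem}

For $s\le1/2$, therefore, Wiener's criterion holds in all bounded open sets \emph{if and only if} $(d,s)$ is admissible. For $s>1/2$ the two theorems leave a gap, which we have not closed.

\begin{theorem}[Maximum principle]\label{t:max}
Let $(d,s)$ be admissible, let $A=\mathbf 1_{\{|x-y|<\mathfrak h\}}$ with $0<\mathfrak h\le\infty$, and let $\Omega$ be a bounded Lipschitz domain. If $g\in C_c^\infty(\R^d;\R^d)$, $u-g\in H_0(\Omega)$, and $\LL_Au=0$ weakly in $\Omega$, then
\[
\|u\|_{L^\infty(\Omega)}\le C(s,\mathfrak h,\Omega)\,\|g\|_{L^\infty(\R^d\setminus\Omega)} .
\]
\end{theorem}

By Theorem \ref{t:wiener} and uniform approximation, the Dirichlet problem in such a domain has a continuous distributional solution for all continuous data that vanish at infinity.

For scalar nonlocal equations Wiener's criterion is well understood. We refer to Landkof \cite{Landkof}, Eilertsen \cite{Eil} and Bj\"orn \cite{Bjorn} for the fractional Laplacian, to Kim, Lee and Lee \cite{KLL} for measurable kernels and nonlinear equations, and to \cite{BBK,KLW} for recent developments. We know of no earlier Wiener criterion for a strongly coupled nonlocal system. The closest result is that of Luo and Maz'ya \cite{LM}. They proved that Wiener's condition is sufficient for the classical three-dimensional Lam\'e system, for a range of elastic constants around the uncoupled case. Theorem \ref{t:max} is a nonlocal counterpart of the maximum principle of Dahlberg and Kenig \cite{DK} for three-dimensional elastostatics.

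We follow Maz'ya's strategy \cite{Mazya} of testing the equation with the solution multiplied by the fundamental solution. It is also used in \cite{LM}, and in \cite{Eil}, where the weighted form is diagonalized by the Mellin transform and spherical harmonics. The main task is to decide when this form is positive. For $\LL$ it splits into $2\times2$ blocks. We compute their determinants in closed form, in \eqref{det}, and estimate them accurately enough to reach the sharp condition in \eqref{adm}.

The counterexample removes a sequence of shrinking compact sets, each of which amplifies the solution. This scheme is used by Li \cite{Li} for polyharmonic equations. Here the amplification has a different cause: the capacity matrix of a thin plate and the fundamental matrix are both positive definite, but their product need not be.

\section{Weighted positivity of the peridynamic operator}\label{s:weight}

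\subsection{The fundamental matrix and homogeneous fields}

Write $x=r\omega$ with $r=|x|$ and $\omega$ in the unit sphere $S$. The Fourier transform of $r^{-\kappa}$ is $c|\xi|^{-\sigma}$ with $c>0$. Hence that of $\kappa r^{-\kappa}\omega\otimes\omega=-x\otimes\nabla r^{-\kappa}$ is $c|\xi|^{-\sigma}(\II-\sigma\hat\xi\otimes\hat\xi)$. By \eqref{symbol}, the fundamental matrix of $\LL$ is
\[
\Phi(x)=c_\Phi\,r^{-\kappa}\,\Theta(\omega),\qquad \Theta(\omega)=\sigma\II+\kappa\,\omega\otimes\omega,\qquad c_\Phi>0 ;
\]
compare \cite{Scott}. The matrix $\Theta$ multiplies radial vectors by $d$ and tangential vectors by $\sigma$.

\begin{theorem}\label{t:key}
If $(d,s)$ is admissible, there is $c=c(d,s)>0$ such that for all $u\in C_c^\infty(\R^d;\R^d)$,
\begin{equation}\label{key}
\int_{\R^d}\LL u\cdot\Phi u\,dx\ \ge\ \frac12|u(0)|^2+c\int_{\R^d}\frac{\Upsilon(u)^2}{|x|^\kappa}\,dx .
\end{equation}
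\end{theorem}

We say that a field on $S$ has degree $k$ if its Cartesian components are spherical harmonics of degree $k$. The space $L^2(S;\mathbb C^d)$ is the orthogonal sum of the following \emph{blocks}:
\begin{enumerate}
\item[(i)] the line spanned by $\omega$, which has degree $1$;
\item[(ii)] lines spanned by tangential fields of degree $k\ge1$;
\item[(iii)] the planes $\{\alpha Y\omega+\beta\nabla_SY\}$, where $Y$ runs through a real orthonormal basis of the spherical harmonics of degree $\ell\ge1$.
\end{enumerate}
Indeed, a plane (iii) is spanned by
\[
V_-=\ell\,Y\omega+\nabla_SY,\qquad V_+=(\ell+d-2)Y\omega-\nabla_SY .
\]
These are the restrictions to $S$ of the harmonic fields $\nabla(r^\ell Y)$ and $-\nabla(r^{2-d-\ell}Y)$, so they have degrees $\ell-1$ and $\ell+1$. A field orthogonal to (i) and (iii) is tangential. Multiplication by $\Theta$ preserves every block.

For $\tau\in\R$ and a plane (iii), put
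\begin{gather*}
p=\ell-1,\qquad q=p(p+d),\qquad \mu=\|\nabla_SY\|_{L^2(S)}^2=q+d-1,\\
w=\tau^2-i\kappa\tau,\qquad z(t)=(t-i\tau)(t+\kappa+i\tau)=t(t+\kappa)+w .
\end{gather*}
The next two lemmas are proved in the appendices.

\begin{lemma}\label{l:mellin}
Let $\tau\in\R$. If $V$ has degree $k$, then $(-\Delta)^s(r^{i\tau}V)=r^{i\tau-\sigma}m_kV$ away from the origin, with a scalar $m_k=m_k(\tau)$. If $V$ lies in a block, then $\LL(r^{i\tau}V)=r^{i\tau-\sigma}\mathcal TV$, where $\mathcal T=\mathcal T(\tau)$ preserves the block. On {\rm(i)} and {\rm(ii)}, $\mathcal T$ equals $(1+\sigma)m_1$ and $m_k$, respectively. On {\rm(iii)}, in the coordinates $(\alpha,\beta)$,
\begin{equation}\label{T}
\mathcal T=n\begin{pmatrix}
q+\sigma^2(d-1)+(1+\sigma)w&\ \sigma\mu(i\tau-\sigma)\\
-\sigma(d+i\tau)&\ (1+\sigma)q+\sigma d+w
\end{pmatrix},
\end{equation}
and $m_{\ell-1}=n\,z(p)$, $m_{\ell+1}=n\,z(p+\sigma)$. Here
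\begin{equation}\label{n}
n=2^{\sigma-2}\frac{g(p+\sigma)}{g(p+2)},\qquad
g(t)=\Gamma\Big(\frac{t-i\tau}2\Big)\Gamma\Big(\frac{t+\kappa+i\tau}2\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:phase}
Let $\tau>0$ and $\psi(t)=-\arg z(t)\in(0,\pi/2)$ for $t\ge0$. Then $\psi$ is decreasing, and $n=|n|e^{i\varphi}$ with
\[
c_0\,\psi(p+\sigma)\le\varphi\le\psi(p+\sigma),\qquad c_0=(1-s)\frac{d+2}{d+2+\sigma}.
\]
\end{lemma}

\subsection{The weighted inequality}

\begin{proof}[Proof of Theorem \ref{t:key}]
{\bf Step I: a scalar estimate.} Fix a plane (iii) and $\tau>0$. Let $z_-=z(p)$ and $z_+=z(p+\sigma)$, and set
\[
b_\pm=\re z_\pm,\quad \psi_\pm=-\arg z_\pm,\quad
X_\pm=\re(e^{i\varphi}z_\pm)=b_\pm\cos\varphi+\kappa\tau\sin\varphi .
\]
Thus $\re m_{\ell\pm1}=|n|X_\pm$. Since $0<\varphi\le\psi_+\le\psi_-$,
\begin{equation}\label{Xb}
X_\pm=|z_\pm|\cos(\psi_\pm-\varphi)\ge b_\pm>0 .
\end{equation}
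We also have $\kappa\tau\cot\varphi\ge\kappa\tau\cot\psi_+=b_+$, so
\begin{align*}
X_-X_+-b_-b_+&=\sin^2\varphi\,\big(\kappa^2\tau^2+(b_-+b_+)\kappa\tau\cot\varphi-b_-b_+\big)\\
&\ge\sin^2\varphi\,(\kappa^2\tau^2+b_+^2)=\kappa^2\tau^2\frac{\sin^2\varphi}{\sin^2\psi_+}\ge c_0^2\kappa^2\tau^2 .
\end{align*}
The last step uses Lemma \ref{l:phase} and the concavity of the sine. Moreover,
\[
b_-b_+=(q+\tau^2)^2+\sigma\kappa q+\sigma d\tau^2\ge(4q+\sigma d)\tau^2 .
\]
Therefore
\begin{equation}\label{XX}
X_-X_+\ge(4q+\sigma d+c_0^2\kappa^2)\,\tau^2 .
\end{equation}

Admissibility implies
\begin{equation}\label{two}
\sigma\kappa^2<16d(1+\sigma),\qquad
\sigma\kappa^2(d-1)<4d(1+\sigma)(\sigma d+c_0^2\kappa^2).
\end{equation}
If $\sigma\le1$, the first inequality is \eqref{adm}. The second holds because $c_0\ge2/5$, so that $4(1+\sigma)c_0^2>\sigma$. If $\sigma>1$ and $d\le10$, the first is clear, and the second follows from $\kappa^2(d-1)<(d-1)^3<8d^2$. Since $\mu=q+(d-1)$, \eqref{XX} and \eqref{two} give $\eps=\eps(d,s)>0$ such that
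\begin{equation}\label{gap}
\tfrac14\sigma\mu\kappa^2\tau^2\le(1-\eps)\,d(1+\sigma)X_-X_+ .
\end{equation}

\noindent{\bf Step II: positivity of each block.} We claim that for all $\tau\ne0$ and all $V$ in any block,
\begin{equation}\label{block}
\re\int_S\Theta\,\mathcal TV\cdot\overline V\ \ge\ c\sum_k\re m_k\,\|V_k\|_{L^2(S)}^2 ,
\end{equation}
where $V_k$ is the part of $V$ of degree $k$ and $c=c(d,s)>0$. By conjugation we may take $\tau>0$. For (i) and (ii) the claim is immediate, because $\re m_k>0$ by \eqref{Xb}.

On a plane (iii), write the left side of \eqref{block} as $|n|\,h(V)$. The matrix of $h$ in the coordinates $(\alpha,\beta)$ is the Hermitian part of $|n|^{-1}\operatorname{diag}(d,\sigma\mu)\mathcal T$. With $\varrho=\cos\varphi$ and $X=\re(e^{i\varphi}w)=\tau^2\varrho+\kappa\tau\sin\varphi$, its entries are
\begin{align*}
h_{11}&=d\big((q+\sigma^2(d-1))\varrho+(1+\sigma)X\big),\\
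h_{22}&=\sigma\mu\big(((1+\sigma)q+\sigma d)\varrho+X\big),\\
h_{12}&=\sigma\mu\big(-\sigma d\varrho-\tfrac12\kappa\tau\sin\varphi+\tfrac i2(d+\sigma)\tau\varrho\big).
\end{align*}
We have $X_-X_+=(q\varrho+X)^2+\sigma\kappa q\varrho^2+\sigma d\varrho X$ and $(d+\sigma)^2=\kappa^2+4\sigma d$. Expanding,
\begin{align*}
h_{11}h_{22}&=d\sigma\mu\big((1+\sigma)X_-X_++\sigma^2\mu\varrho(\sigma d\varrho+X)\big),\\
|h_{12}|^2&=\sigma^2\mu^2\big(\sigma d\varrho(\sigma d\varrho+X)+\tfrac14\kappa^2\tau^2\big).
\end{align*}
Hence
\begin{equation}\label{det}
\det h=\sigma\mu\Big(d(1+\sigma)X_-X_+-\tfrac14\sigma\mu\kappa^2\tau^2\Big).
\end{equation}
By \eqref{gap}, $\det h\ge c\mu X_-X_+$. As $h_{22}>0$, the form $h$ is positive definite.

Now use the basis $e_\pm=V_\pm/(X_\pm^{1/2}\|V_\pm\|)$. Since $V_-\perp V_+$ and $\|V\|^2=|\alpha|^2+\mu|\beta|^2$, the determinant of $h$ in this basis is $\det h/(\mu X_-X_+)\ge c$. We check that its trace is bounded. The formulas for the entries give $h(V)\le C(\ell^2+\tau^2)\|V\|^2$. By \eqref{Xb}, $X_\pm\ge c(\ell^2+\tau^2)$, except for $X_-$ when $\ell=1$. In that case $X_-=X$, the field $V_-$ has coordinates $(1,1)$, and
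\[
h(V_-)=d(1+\sigma)X+\sigma(d-1)\tau^2\varrho\le CX_- .
\]
So $h(e_\pm)\le C$ in all cases. The smallest eigenvalue of $h$ in the basis $e_\pm$ is therefore bounded below. This is \eqref{block}.

\medskip\noindent{\bf Step III: fields that vanish at the origin.} Let $B(u)$ be the left side of \eqref{key}, and let $N(u)=\int\Upsilon(u)^2|x|^{-\kappa}dx$. We show that $B(u)\ge cN(u)$ if $u(0)=0$.

Both forms are continuous under $C^2$ convergence with a common compact support. So we may assume that $u$ is a polynomial field vanishing at $0$, multiplied by a radial cutoff. Then $t\mapsto u(e^t\,\cdot)$ is a Schwartz function with values in a finite sum of blocks. Let $\tilde u(\tau)$ be its Fourier transform, so that $u=\frac1{2\pi}\int r^{i\tau}\tilde u(\tau)\,d\tau$. Lemma \ref{l:mellin}, Parseval's identity and \eqref{block} give
\[
B(u)=\frac{c_\Phi}{2\pi}\int_\R\re\int_S\Theta\,\mathcal T\tilde u\cdot\overline{\tilde u}\,d\tau
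\ \ge\ c\int_{\R^d}u\cdot(-\Delta)^su\,|x|^{-\kappa}dx .
\]
Pointwise, $2u\cdot(-\Delta)^su=(-\Delta)^s|u|^2+c'\Upsilon(u)^2$ with $c'>0$. The integral of the first term against $|x|^{-\kappa}$ is a multiple of $|u(0)|^2=0$. Hence $B(u)\ge cN(u)$.

\medskip\noindent{\bf Step IV: the general case.} Apply Step III to $u-u_\rho$, where $u_\rho=u(\cdot/\rho)$. By scaling,
\[
B(u-u_\rho)=2B(u)-\int\LL u(x)\cdot\Phi(x)\big(u(x/\rho)+u(\rho x)\big)\,dx .
\]
As $\rho\to0$ this tends to $2B(u)-|u(0)|^2$, by dominated convergence and the identity $\int\Phi\,\LL u=u(0)$. Fatou's lemma gives $\liminf N(u-u_\rho)\ge N(u)$, and \eqref{key} follows.
\end{proof}

\section{Potential estimates in arbitrary open sets}\label{s:pot}

In this section $(d,s)$ is admissible. After a dilation we assume $\operatorname{diam}\Omega\le1$, and all constants depend only on $d,s,\theta,\Lambda$. Condition \eqref{coef} is preserved, with the same constants, when a ball of radius $R\le1$ is rescaled to the unit ball.

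\subsection{Key inequalities}

By \eqref{coef}, $A\ge1/(2\Lambda)$ when $|x-y|$ is small. Plancherel's theorem then gives $\E_A(v)\ge c\int\min(|\xi|^2,|\xi|^\sigma)|\hat v|^2d\xi$. If $v$ is supported in a ball of radius $10$, then $|\hat v|\le C\|v\|_{L^2}$, so a small fixed ball of frequencies carries at most half of $\|\hat v\|_{L^2}^2$. For such $v$,
\begin{equation}\label{coercive}
c\|v\|_{H^s}^2\le\E_A(v)\le C[v]^2 .
\end{equation}
For scalar $\phi\in C_c^\infty$, the symmetry of the matrix $\KK$ gives the identity
\begin{equation}\label{cacc}
\E_A(\phi u)=\E_A(u,\phi^2u)+\frac12\iint A(x,y)\big(\phi(x)-\phi(y)\big)^2\,u(x)\cdot\KK(x-y)u(y)\,dx\,dy .
\end{equation}

We measure the size of $u$ at scale $R$ around the origin by
\[
a(u,R)^2=R^\sigma\int_{\R^d}\frac{|u(y)|^2}{(R+|y|)^{d+\sigma}}\,dy .
\]
Let $\bar u_R$ be the mean of $u$ over $B_{2R}$, and let $\zeta$ be supported in $B_{2R}$ with $|\zeta|+R|\nabla\zeta|\le C$. Then
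\begin{align}
a(u,R)^2&\le CR^{-\kappa}[u]^2\qquad(u\in H^s),\label{sob}\\
a(u-\bar u_R,R)^2&\le CR^{-\kappa}\int_{B_{2R}}\Upsilon(u)^2,\label{poin}\\
[\zeta u]^2&\le C\int_{B_{2R}}\Upsilon(u)^2+CR^\kappa a(u,R)^2 .\label{prod}
\end{align}
These follow, in order, from the Sobolev inequality $\|u\|_{L^{2d/\kappa}}\le C[u]$, from Jensen's inequality, and from the bound $\Upsilon(\zeta)(y)^2\le CR^d(R+|y|)^{-d-\sigma}$.

\begin{lemma}\label{l:cap}
If $u\in H_0(\Omega)$, then $\gamma(0,R)\,a(u,R)^2\le CR^{-\kappa}\int_{B_{2R}}\Upsilon(u)^2$.
\end{lemma}

\begin{proof}
Take $\zeta$ as above, smooth and equal to $1$ near $\overline{B_R}$. The field $\zeta(\bar u_R-u)$ is a limit in $H^s$ of test fields equal to $\bar u_R$ near $\overline{B_R}\setminus\Omega$. By \eqref{prod} and \eqref{poin},
\[
|\bar u_R|^2\capa(\overline{B_R}\setminus\Omega)\le C[\zeta(\bar u_R-u)]^2\le C\int_{B_{2R}}\Upsilon(u)^2 .
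\]
Combine this with \eqref{poin} and $\gamma\le C$.
\end{proof}

Next we extend Theorem \ref{t:key} to variable coefficients. Averaging over the pole makes the weight smooth, so that the inequality applies to all of $H^s$.

\begin{lemma}\label{l:garding}
Let $v\in H^s$, $0\le f\in C_c^\infty(\R^d)$, and $\Psi=\Phi*f$. Then
\[
c\int\big(|v|^2+I_\sigma(\Upsilon(v)^2)\big)f\,dx\le\E_A(v,\Psi v)+C\int\big(I_{2\theta}(|v|^2)+[v]^2\big)f\,dx .
\]
\end{lemma}

\begin{proof}
The matrix $\Psi$ is smooth, bounded and Lipschitz, so every term is continuous in $v\in H^s$. We may thus take $v\in C_c^\infty$. It suffices to prove the inequality with $f$ replaced by a Dirac mass, say at $0$, and then to integrate over its position.

Let $A_0=A(0,0)$. Theorem \ref{t:key} bounds $A_0\E(v,\Phi v)$ from below, and we estimate the error $\E_A(v,\Phi v)-A_0\E(v,\Phi v)$. By symmetry we integrate only over $|y|\ge|x|$. There $|A-A_0|\le C\min(1,|y|^\theta)$ and
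\[
|\Phi(x)v(x)-\Phi(y)v(y)|\le C|y|^{-\kappa}|v(x)-v(y)|+C|x|^{-\kappa}\min\Big(1,\frac{|x-y|}{|x|}\Big)|v(x)| .
\]
For the first term use $\min(1,|y|^\theta)|y|^{-\kappa}\le\eps|y|^{-\kappa}+C_\eps$. For the second use Young's inequality and
\[
\int_{\R^d}|y|^{2\theta}\min\Big(1,\frac{|x-y|}{|x|}\Big)^2\frac{dy}{|x-y|^{d+\sigma}}=C|x|^{2\theta-\sigma},
\]
which holds because $2\theta<\sigma$. The error is thus at most
\[
C\eps\,I_\sigma(\Upsilon(v)^2)(0)+C_\eps\big([v]^2+I_{2\theta}(|v|^2)(0)\big).
\]
For small $\eps$ the first term is absorbed.
\end{proof}

\subsection{Local and global bounds}

We call $u$ a \emph{local solution} in a ball $B$ with load $F$ if three conditions hold: $u$ differs from an element of $H^s$ by a constant; $\zeta u\in H_0(\Omega)$ for all $\zeta\in C_c^\infty(B)$; and $\E_A(u,v)=\int F\cdot v$ for all $v\in H_0(\Omega\cap B)$. We set
\[
M(u,R)=\Big(R^{-d}\int_{B_{8R}}|u|^2\Big)^{1/2}+R^\sigma\int_{|y|>8R}\frac{|u(y)|}{|y|^{d+\sigma}}\,dy+R^\sigma\|F\|_{L^\infty(B_{8R})} .
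\]
By the Cauchy--Schwarz inequality, $M(u,R)\le Ca(u,R)+R^\sigma\|F\|_{L^\infty(B_{8R})}$.

\begin{lemma}\label{l:local}
Let $u$ be a local solution in $B_{8R}$, $R\le1$. Then $\|u\|_{L^\infty(B_R)}\le CM(u,R)$ and
\begin{equation}\label{localY}
\int_{B_{2R}}\frac{\Upsilon(u)^2}{|x|^\kappa}\,dx\le C\big(a(u,R)+R^\sigma\|F\|_{L^\infty(B_{8R})}\big)^2 .
\end{equation}
Moreover, $u$ is continuous in $\Omega\cap B_{8R}$.
\end{lemma}

\begin{proof}
We take $R=1$ and write $M=M(u,1)$. By \eqref{coercive}, \eqref{cacc} and the equation,
\begin{equation}\label{energy}
\|\eta u\|_{H^s}\le C_\eta M\qquad\text{for every }\eta\in C_c^\infty(B_7).
\end{equation}
Fix $\eta\in C_c^\infty(B_6)$ equal to $1$ on $B_5$, and $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Let $v=\eta u$, and let $\Psi=\Phi*f$ with $0\le f\in C_c^\infty(B_2)$. Testing the equation with $\chi\Psi v$ gives
\[
\E_A(v,\Psi v)=\int F\cdot\chi\Psi v-\E_A\big((1-\eta)u,\chi\Psi v\big)+\E_A\big(v,(1-\chi)\Psi v\big).
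\]
In the second term the supports are separated, so the first two terms are at most $CM\int fI_\sigma|v|$. The third is at most $CM^2\int f$, because $\|(1-\chi)\Psi\|_{C^1}\le C\int f$. On $B_2$ we have $MI_\sigma|v|\le CM^2+CI_{2\theta}(|v|^2)$. As $f$ is arbitrary, Lemma \ref{l:garding} yields
\begin{equation}\label{boot}
|v|^2+I_\sigma(\Upsilon(v)^2)\le CM^2+CI_{2\theta}(|v|^2)\qquad\text{a.e.\ in }B_2 .
\end{equation}

We start from $\||v|^2\|_{L^1}\le CM^2$. By \eqref{boot} and Young's convolution inequality, an $L^{p_1}$ bound for $|v|^2$ on a ball inside $B_2$ gives an $L^{p_2}$ bound on a smaller ball, provided $0\le1/p_1-1/p_2\le\theta/d$. After finitely many steps, the right side of \eqref{boot} is at most $CM^2$ on $B_1$. This proves the first claim.

By lower semicontinuity we also get $I_\sigma(\Upsilon(v)^2)(0)\le CM^2$. Since $\Upsilon((1-\eta)u)\le Ca(u,1)$ on $B_2$, \eqref{localY} follows.

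For continuity, place the origin at a point of $\Omega$ in the given ball. For small $t$, the field $u-\bar u_t$ is a local solution in $B_{8t}$. By the first claim and \eqref{poin},
\[
\|u-\bar u_t\|_{L^\infty(B_t)}^2\le C\int_{B_{2t}}\Upsilon(u)^2|x|^{-\kappa}dx+Ct^{2\sigma}\|F\|_\infty^2 .
\]
This tends to zero with $t$, since the integrand is integrable near $0$ by \eqref{localY}.
\end{proof}

\begin{lemma}\label{l:decay}
Let $0\in\Omega$, and let $u$ be a local solution in $B_{8R}$, $R\le1$. Then
\[
|u(0)|\le C\,M(u,R)\,e^{-cW(0,R)} .
\]
\end{lemma}

\begin{proof}
Again take $R=1$, $M=M(u,1)$ and $v=\eta u\in H_0(\Omega)$. Then $v$ is a local solution in $B_4$ with a load bounded by $CM$, and $a(v,1/2)\le CM$. For $0\le t\le1/2$ let
\[
J(t)=|v(0)|^2+t^{2\sigma}M^2+\int_0^t\gamma(0,r)\,a(v,r)^2\,\frac{dr}r .
\]
By Lemma \ref{l:cap} and Fubini's theorem, the integral is at most $C\int_{B_{2t}}\Upsilon(v)^2|x|^{-\kappa}dx$. So Lemma \ref{l:local} gives $J(t)\le C\big(a(v,t)^2+t^{2\sigma}M^2\big)$. Since $\gamma\le C$,
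\[
tJ'(t)=\gamma(0,t)\,a(v,t)^2+2\sigma t^{2\sigma}M^2\ge2c\,\gamma(0,t)J(t)\qquad\text{for a.e.\ }t .
\]
Integration gives $|u(0)|^2=J(0)\le e^{-2cW(0,1/2)}J(1/2)\le CM^2e^{-2cW(0,1)}$.
\end{proof}

\begin{lemma}\label{l:global}
Let $F$ be bounded, extended by zero outside $\Omega$, and let $u=G_\Omega F$. Then
\[
|u|^2\le C\,I_\sigma(|F||u|)\ \text{ in }\Omega,\qquad \|u\|_{L^\infty}\le C\,\big\|I_\sigma|F|\big\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Put $P=I_\sigma(|F||u|)$ and $Th=\mathbf 1_\Omega I_{2\theta}(\mathbf 1_\Omega h)$. Since $\operatorname{diam}\Omega\le1$, we have $\|u\|_{H^s}^2\le C\int|F||u|\le CP$ on $\Omega$. We may test the equation with $\Psi u$, so Lemma \ref{l:garding} gives
\[
|u|^2\le CP+CT(|u|^2)\qquad\text{in }\Omega .
\]
For $x,y\in\Omega$ we have $\int_\Omega|x-z|^{2\theta-d}|z-y|^{-\kappa}dz\le C|x-y|^{-\kappa}$, so $TP\le CP$. If $2\theta k>d$, the kernel of $T^k$ is bounded, so $T^k(|u|^2)\le C\|u\|_{L^2}^2\le CP$. Iterating $k$ times proves the first inequality. The second follows because $u$ is bounded, by Lemma \ref{l:local}.
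\end{proof}

\subsection{Proof of the potential estimate}

We pass from local bounds to a kernel bound by duality, as is usual for Green matrices \cite{HK}.

\begin{proof}[Proof of Theorem \ref{t:pot}]
Continuity was proved in Lemma \ref{l:local}. Take $x=0$ and write $G=G_\Omega$. Suppose first that $F$ vanishes in $B_{9R}$, where $R\le1$. We claim that
\begin{equation}\label{dual}
M(GF,R)\le CR^{-\kappa}\|F\|_{L^1}.
\end{equation}
We use the symmetry $\int GF\cdot h=\int F\cdot Gh$ for bounded $h$.

If $h$ is supported in $B_{8R}$, then \eqref{coercive} and \eqref{sob} give $\int|h||Gh|\le CR^\sigma\|h\|_{L^2}^2$. By Lemma \ref{l:global}, $|Gh|\le CR^{\sigma-d/2}\|h\|_{L^2}$ outside $B_{9R}$. This bounds the first term of $M(GF,R)$.

If $|h(y)|\le R^\sigma(R+|y|)^{-d-\sigma}$, then $I_\sigma|h|\le CR^{-\kappa}$, so $|Gh|\le CR^{-\kappa}$ by the same lemma. This bounds the second term. The third is zero, and \eqref{dual} is proved.

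For general $F$, let $F_j$ be its restriction to $\{2^{-j-1}<|y|\le2^{-j}\}$, $j\ge0$. By Lemma \ref{l:global}, $\sum_jGF_j$ converges uniformly to $GF$. Lemma \ref{l:decay} and \eqref{dual}, with $R_j=2^{-j}/18$, give
\[
|GF_j(0)|\le CR_j^{-\kappa}e^{-cW(0,R_j)}\|F_j\|_{L^1}.
\]
On the support of $F_j$ we have $W(0,|y|)\le W(0,R_j)+C$. Summing over $j$ proves \eqref{pot}. For $A\equiv1$ the estimate is invariant under dilations, so the constants do not depend on the diameter.
\end{proof}

\section{Characterization of regular boundary points}\label{s:wiener}

We repeatedly use the following consequence of the definition of weak solutions. If $\Omega'\subset\Omega''$, then $G_{\Omega'}F$ is the $\E_A$-orthogonal projection of $G_{\Omega''}F$ onto $H_0(\Omega')$. If $\phi\in C_c^\infty$ equals $1$ near the closure of $\Omega''\setminus\Omega'$, then multiplication by $1-\phi$ maps $H_0(\Omega'')$ into $H_0(\Omega')$. Hence
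\begin{equation}\label{proj}
\E_A(G_{\Omega''}F-G_{\Omega'}F)\le\E_A(\phi\,G_{\Omega''}F).
\end{equation}

\subsection{The criterion in admissible dimensions}

\begin{proof}[Proof of Theorem \ref{t:wiener}]
Let $x_0=0$ and $\operatorname{diam}\Omega\le1/2$.

Suppose that \eqref{wiener} holds. For $t\ge2|x|$ we have $\gamma(x,t)\ge2^{-\kappa}\gamma(0,t/2)$. Hence $W(x,r)\to\infty$ as $x\to0$, for each fixed $r>0$. By \eqref{pot},
\[
|G_\Omega F(x)|\le C\|F\|_\infty\big(r^\sigma+e^{-cW(x,r)}\big).
\]
Letting $x\to0$ and then $r\to0$ shows that $0$ is regular.

Now suppose that the integral in \eqref{wiener} converges. Put
\[
r_j=2^{-j},\qquad \gamma_j=\gamma(0,r_j)+r_j,\qquad \Omega_j=\Omega\cup B_{r_j},
\]
so that $\sum\gamma_j<\infty$. Fix a unit vector $e$ and $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For a large integer $J$ let
\[
g=\chi(\cdot/r_J)\,e,\qquad F=A(0,0)\,\LL g,\qquad u_j=G_{\Omega_j}F\quad(j\ge J).
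\]
Then $|F(x)|\le Cr_J^d(r_J+|x|)^{-d-\sigma}$. Hence $|F|\le Cr_J^{-\sigma}$, and $|u_j|\le C$ by Lemma \ref{l:global}. The constants here and below do not depend on $j$ or $J$.

\medskip\noindent{\bf Step I: $u_J(0)\to e$ as $J\to\infty$.} For $v\in H_0(\Omega_J)$, the Cauchy--Schwarz inequality, \eqref{coef} and $2\theta<\sigma$ give
\[
\E_A(u_J-g,v)=A(0,0)\E(g,v)-\E_A(g,v)\le Cr_J^{\theta+\kappa/2}[v].
\]
Thus $[u_J-g]\le Cr_J^{\theta+\kappa/2}$. Apply Lemma \ref{l:local} to $u_J-e$ with $R=\delta r_J$, $\delta\le1/16$, and use \eqref{sob}. We obtain
\[
|u_J(0)-e|\le C\big(\delta^{-\kappa/2}r_J^\theta+\delta^s\big).
\]
Let $J\to\infty$ and then $\delta\to0$.

\medskip\noindent{\bf Step II: $|u_j(0)-u_{j+1}(0)|\le C\gamma_j$.} Multiply an almost optimal function for the capacity by a cutoff. By \eqref{sob} and \eqref{prod}, this gives a smooth $\phi$ that is supported in $\{r_j/4<|x|<2r_j\}$, equals $1$ near $\{r_{j+1}\le|x|\le r_j\}\setminus\Omega$, and satisfies
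\begin{equation}\label{phi}
[\phi]^2+r_j^{-\sigma}\|\phi\|_{L^2}^2\le C\gamma_jr_j^\kappa .
\end{equation}
Let $w_j=u_j-u_{j+1}$. By \eqref{proj} and \eqref{cacc},
\[
\E_A(w_j)\le\E_A(\phi u_j)\le C\gamma_jr_j^\kappa .
\]

Let $f$ be a bounded field supported in $B_{r_j/16}$ with $\|f\|_{L^1}=1$, and let $v=G_{\Omega_j}f$. Theorem \ref{t:pot} gives $|v|\le Cr_j^{-\kappa}$ outside $B_{r_j/8}$, and $\int_{B_{r_j/8}}|v|\le Cr_j^\sigma$. Since $\phi f=0$, \eqref{cacc} and \eqref{phi} give
\[
\E_A(\phi v)\le Cr_j^{-2\kappa}[\phi]^2+Cr_j^{-\kappa-d}\|\phi\|_{L^2}^2\le C\gamma_jr_j^{-\kappa}.
\]
The field $w_j$ is orthogonal to $(1-\phi)v\in H_0(\Omega_{j+1})$. Therefore
\[
\Big|\int w_j\cdot f\Big|=|\E_A(w_j,\phi v)|\le\E_A(w_j)^{1/2}\,\E_A(\phi v)^{1/2}\le C\gamma_j .
\]
Concentrating $f$ at the origin proves the claim.

\medskip\noindent{\bf Step III: conclusion.} By Steps I and II we can fix $J$ so that $|u_j(0)|\ge1/2$ for all $j\ge J$. Let $u=G_\Omega F$. Now take $\phi$ equal to $1$ near $\overline{B_{r_j}}\setminus\Omega$, supported in $B_{2r_j}$ and satisfying \eqref{phi}. Then \eqref{proj} and \eqref{cacc} give $[u_j-u]^2\le C\gamma_jr_j^\kappa$. By Lemma \ref{l:local} and \eqref{sob},
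\[
\tfrac12\le|u_j(0)|\le C\big(a(u,r_j)+\gamma_j^{1/2}+r_j^\sigma\|F\|_\infty\big).
\]
If $0$ were regular, then $a(u,r_j)\to0$ because $u$ is bounded, and the right side would tend to zero. So $0$ is not regular.
\end{proof}

\subsection{Failure of the criterion in high dimensions}

Here $A\equiv1$, and $(d,s)$ is as in Theorem \ref{t:fail}. We work in the completion $\dot H^s\subset L^{2d/\kappa}$ of $C_c^\infty$ with the inner product $\E$. We need two standard interior facts for $v\in\dot H^s$. First, $v$ is smooth wherever $\LL v$ is smooth. Second, if $\LL v=0$ in $B_r$, then $|v(0)|\le C_r[v]$. Both follow from $v=\Phi*\LL v$, since $\Phi$, cut off near its pole, is smooth and belongs to $\dot H^s$ together with its derivatives.

For a compact set $K$, let $\Pi_K$ be the orthogonal projection onto the closure of $C_c^\infty(\R^d\setminus K;\R^d)$. For $e\in\R^d$ and $\chi\in C_c^\infty$ equal to $1$ near $K$, define the potential $U_K^e$ and the capacity matrix $\mathbb C_K$ by
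\[
U_K^e=(1-\Pi_K)(\chi e),\qquad e'\cdot\mathbb C_Ke=\E(U_K^e,U_K^{e'})=\langle\LL U_K^e,\chi e'\rangle .
\]
The distribution $\LL U_K^e$ is supported in $K$, so
\begin{equation}\label{far}
U_K^e(x)=\Phi(x)\,\mathbb C_Ke+O(|x|^{-\kappa-1})\qquad\text{as }|x|\to\infty .
\end{equation}

Let $k=1$ if $\sigma\le1$ and $k=2$ if $\sigma>1$. Write $x=(x',x'')\in\R^{d-k}\times\R^k$, and let $P''$ be the orthogonal projection onto the second factor.

\begin{lemma}\label{l:plate}
Let $E_\eps=\{|x'|\le1,\ |x''|\le\eps\}$. Along some sequence $\eps\to0$,
\[
\frac{\mathbb C_{E_\eps}}{\capa E_\eps}\to\II+\beta P'',\qquad\text{where}\quad
\frac{\sigma}{k+(k-1)\sigma}\le\beta\le\frac\sigma k .
\]
\end{lemma}

\begin{proof}
Let $\phi\in\dot H^s$ be the scalar capacitary potential of $E_\eps$. Denote by $\langle\cdot\rangle$ the average with respect to the probability measure proportional to $|\xi|^\sigma|\hat\phi|^2d\xi$. Let $e$ be a unit vector.

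The field $\phi e-U_{E_\eps}^e$ lies in the range of $\Pi_{E_\eps}$. Hence $\E(U_{E_\eps}^e)\le\E(\phi e)$, and the $L^2$ pairing of $(-\Delta)^{s/2}\phi\,e$ with $(-\Delta)^{s/2}U_{E_\eps}^e$ equals $\capa E_\eps$. We apply the Cauchy--Schwarz inequality to this pairing, with the matrix $\II+\sigma\hat\xi\otimes\hat\xi$ and its inverse. The two facts give
\begin{equation}\label{sandwich}
\Big(1-\frac\sigma{1+\sigma}\big\langle(\hat\xi\cdot e)^2\big\rangle\Big)^{-1}
\le\frac{e\cdot\mathbb C_{E_\eps}e}{\capa E_\eps}\le1+\sigma\big\langle(\hat\xi\cdot e)^2\big\rangle .
\end{equation}

The function $\phi(x',2x'')$ is a competitor for $E_{\eps/2}$. Therefore
\[
\capa E_{\eps/2}\le2^{\sigma-k}\big\langle(1-\tfrac34|\hat\xi'|^2)^s\big\rangle\capa E_\eps
\le2^{\sigma-k}\big(1-\tfrac34s\langle|\hat\xi'|^2\rangle\big)\capa E_\eps .
\]
On the other hand, the mean of $|x-y|^{-\kappa}$ over $E_\eps\times E_\eps$ is at most $C\eps^{\sigma-k}\log(4/\eps)$. Thus $\eps^{\sigma-k}\capa E_\eps\ge c/\log(4/\eps)$, and this quantity cannot decay geometrically along $\eps=2^{-j}$. It follows that $\langle|\hat\xi'|^2\rangle\to0$ along a subsequence.

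By symmetry, $\langle\hat\xi\otimes\hat\xi\rangle$ and $\mathbb C_{E_\eps}$ act as scalars on each of the two factors. Hence $\langle\hat\xi\otimes\hat\xi\rangle\to P''/k$ along this subsequence. The lemma follows from \eqref{sandwich} after passing to a further subsequence.
\end{proof}

For a compact set $K$ not containing $0$, put $\nu(K)=\capa K/\max_{x\in K}|x|^\kappa$. This number is invariant under rotations and dilations. We refer to $s(d-2s)^2=8d(1+2s)$ as the borderline case.

\begin{lemma}\label{l:amp}
Outside the borderline case, there are a compact set $K\not\ni0$ with $\nu(K)>0$ and a unit vector $e$ such that $|e-U_K^e(0)|>1$. In the borderline case, for every $\delta>0$ there are such $K$ and $e$ with $\nu(K)\le1$ and $|e-U_K^e(0)|>\exp(-\delta\nu(K))$.
\end{lemma}

\begin{proof}
Let $\beta$ be as in Lemma \ref{l:plate}. Take a unit vector $e$ with $|P''e|^2=1/(2+\beta)$, and let $f=(\II+\beta P'')e$. Then $e\cdot f=2(1+\beta)/(2+\beta)$ and $|f|^2=1+\beta$. Let $\omega$ be the unit vector in the direction of $e-f/|f|$. Then $2(\omega\cdot e)(\omega\cdot f)=e\cdot f-|f|$, so
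\[
2\,e\cdot\Theta(\omega)f=(d+\sigma)\,e\cdot f-\kappa|f| .
\]
Comparing squares, we see that this number has the sign of
\begin{equation}\label{sign}
16d\sigma(1+\beta)-\kappa^2\beta^2 .
\end{equation}

If $\sigma\le1$, then $\beta=\sigma$. So \eqref{sign} is zero in the borderline case and negative otherwise. If $1<\sigma<2$, then
\[
\frac{\beta^2}{1+\beta}\ge\frac{\sigma^2}{2(1+\sigma)(2+\sigma)}>\frac\sigma{12}.
\]
In this case \eqref{sign} is negative, because $\kappa^2>(d-2)^2>192d$ for $d\ge196$.

By Lemma \ref{l:plate} we can fix $E=E_\eps$ so that $e\cdot\Phi(\omega)\mathbb C_Ee$ is negative, or, in the borderline case, less than $\frac\delta2\capa E$. Let $K=E-t\omega$. As $t\to\infty$, \eqref{far} gives
\[
|e-U_K^e(0)|=1-t^{-\kappa}\,e\cdot\Phi(\omega)\mathbb C_Ee+o(t^{-\kappa}),\qquad
\nu(K)=t^{-\kappa}\capa E+o(t^{-\kappa}).
\]
A sufficiently large $t$ gives the result.
\end{proof}

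\begin{proof}[Proof of Theorem \ref{t:fail}]
{\bf Step I: the effect of one small hole.} Let $D\ni0$ be open and bounded, let $F$ be smooth and bounded, and let $u=G_DF$. For a compact set $K\not\ni0$ we claim that
\begin{equation}\label{hole}
G_{D\setminus\rho K}F(0)\to u(0)-U_K^{u(0)}(0)\qquad\text{as }\rho\to0 .
\end{equation}
Let $w_\rho(x)=(u-G_{D\setminus\rho K}F)(\rho x)$, and let $\Pi^\rho$ be the orthogonal projection onto $H_0(\rho^{-1}D\setminus K)$. With $\chi\in C_c^\infty$ equal to $1$ near $K$, we have
\[
w_\rho=(1-\Pi^\rho)\big(\chi\,u(\rho\,\cdot)\big).
\]
The range of $\Pi^\rho$ lies in that of $\Pi_K$, and for small $\rho$ it contains any given test field supported outside $K$. Hence $\Pi^\rho\to\Pi_K$ strongly. Since $u$ is smooth near $0$, we also have $\chi u(\rho\,\cdot)\to\chi u(0)$ in $\dot H^s$. Thus $w_\rho\to U_K^{u(0)}$ in $\dot H^s$. All these fields are annihilated by $\LL$ in a fixed ball around $0$, so their values at $0$ converge. This proves \eqref{hole}.

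\medskip\noindent{\bf Step II: choice of the holes.} There are compact sets $K_j\not\ni0$, unit vectors $e_j$ and numbers $0<\lambda_j<|e_j-U_{K_j}^{e_j}(0)|$ such that
\[
\sum_j\nu(K_j)=\infty,\qquad \inf_j\lambda_0\cdots\lambda_j>0 .
\]
Outside the borderline case, repeat one set from Lemma \ref{l:amp} with a fixed $\lambda_j>1$; the products then tend to infinity. In the borderline case, for $i=1,2,\dots$ take a set $K$ from that lemma with $\delta=2^{-i}$, and repeat it $\lceil1/\nu(K)\rceil$ times with $\lambda_j=\exp(-2^{-i}\nu(K))$. Each group contributes at least $1$ to the sum, and all the products are at least $\exp(-2)$.

\medskip\noindent{\bf Step III: construction of $\Omega$.} Let $\Omega_0=B_1$. Take $u_0\in C_c^\infty(B_1;\R^d)$ with $|u_0(0)|=1$, and let $F=\LL u_0$. Suppose that $\Omega_j\ni0$ has been constructed and that $u_j=G_{\Omega_j}F$ does not vanish at $0$.

Choose $t_j<2^{-j}$ so that $\overline{B_{t_j}}\subset\Omega_j$ and the mean of $u_j$ over $B_{t_j}$ has modulus at least $\frac34|u_j(0)|$. By \eqref{proj} and the smoothness of $u_j$ near $0$, we have $[u_j-G_DF]^2\le C_jr^\kappa$ for small $r$ and every open $D$ with $\Omega_j\setminus\overline{B_r}\subset D\subset\Omega_j$. So we can fix $r=r_j<t_j/2$ such that for all these $D$,
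\begin{equation}\label{mean}
\frac1{|B_{t_j}|}\Big|\int_{B_{t_j}}G_DF\Big|\ge\frac12|u_j(0)| .
\end{equation}
Rotate $K_j$ and $e_j$ so that $e_j$ points along $u_j(0)$. By \eqref{hole}, there is $\rho_j>0$ with $\rho_jK_j\subset B_{r_j}$ such that $\Omega_{j+1}=\Omega_j\setminus\rho_jK_j$ satisfies $|u_{j+1}(0)|\ge\lambda_j|u_j(0)|$.

The set $\Omega=B_1\setminus\big(\{0\}\cup\bigcup_j\rho_jK_j\big)$ is open, and $0\in\partial\Omega$. Let $R_j=\max_{x\in\rho_jK_j}|x|$. The intervals $[R_j,2R_j]\subset(t_{j+1},t_j)$ are disjoint, and the $j$th one contributes at least $c\,\nu(K_j)$ to the Wiener integral at $0$. So that integral diverges.

Finally, \eqref{mean} applies to $D=\Omega$ for every $j$. It gives
\[
\|G_\Omega F\|_{L^\infty(B_{t_j})}\ge\tfrac12\lambda_0\cdots\lambda_{j-1},
\]
which proves both assertions.
\end{proof}

\section{The maximum principle in Lipschitz domains}\label{s:max}

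We now assume the hypotheses of Theorem \ref{t:max}, with $\operatorname{diam}\Omega\le1$. Constants may depend on $\Omega$ and $\mathfrak h$. Let $\delta(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$. The first lemma uses translations into the domain, a device due to Savar\'e \cite{Savare} and applied to the fractional Laplacian by Borthagaray and Nochetto \cite{BN}.

\begin{lemma}\label{l:strip}
Let $0\in\partial\Omega$, and let $v$ be a local solution in $B_{8R}$ with zero load, where $R\le R_0(\Omega)$. Then
\[
\int_{\Omega\cap B_R}|v|\,\delta^{-\sigma}\le CR^\kappa M(v,R).
\]
\end{lemma}

\begin{proof}
Rescale to $R=1$ and write $M=M(v,1)$. After a rotation, $\Omega\cap B_8=\Omega'\cap B_8$, where $\Omega'$ is the region above a Lipschitz graph in the direction $e_d$. Let $\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $w=\eta v\in H_0(\Omega')$. Then $\LL_Aw=f$ in $\Omega'$, where
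\[
f(x)=\mathrm{P.V.}\int A(x,y)\,\KK(x-y)\big(\eta(x)-\eta(y)\big)v(y)\,dy .
\]
Let $\zeta\in C_c^\infty(B_4)$ equal $1$ on $B_3$. Since the kernel is even, the contribution of $\zeta v$ to $|f|$ is at most $C(|\zeta v|+\Upsilon(\zeta v))$. That of $(1-\zeta)v$ is at most $CM\mathbf 1_{B_2}$. By \eqref{energy}, $\|f\|_{L^2}+\|w\|_{H^s}\le CM$.

For $0<t\le1$, the translate $w_t=w(\cdot-te_d)$ lies in $H_0(\Omega')$ and has the same energy as $w$. Hence
\[
c[w-w_t]^2\le\E_A(w-w_t)=2\E_A(w,w-w_t)\le2\|f\|_{L^2}\|w-w_t\|_{L^2}\le CM^2t^s .
\]
Let $S_t=B_1\cap\Omega'\setminus(\Omega'+te_d)$. On $S_t$ we have $w_t=0$. Moreover, for $x\in S_t$ the field $w-w_t$ vanishes on a fixed fraction of $B_{2t}(x)$. Thus $|v|^2\le Ct^\sigma\Upsilon(w-w_t)^2$ a.e.\ on $S_t$. Since $|S_t|\le Ct$,
\[
t^{-\sigma}\int_{S_t}|v|\le CM\,t^{-2s+\frac12+s+\frac s2}=CM\,t^{(1-s)/2}.
\]
In $\Omega\cap B_1$, $\delta$ is comparable to the vertical distance to the graph. Summing over dyadic $t$ proves the lemma; the part where $\delta\ge c$ is bounded directly by $CM$.
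\end{proof}

\begin{lemma}\label{l:L1}
For $f\in C_c^\infty(\Omega;\R^d)$ we have $\int_\Omega|G_\Omega f|\,\delta^{-\sigma}\le C\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\|f\|_{L^1}=1$ and that $f$ is supported in $B_{\delta_0/10}(x_0)$, where $\delta_0=\delta(x_0)$. Let $v=G_\Omega f$.

In a Lipschitz domain, $\gamma(x,t)\ge c$ for $2\delta(x)\le t\le1$. So the exponential in \eqref{pot} is at most $C\min(1,\delta(x)/|x-y|)^\alpha$ for some $0<\alpha<\sigma$. Since $G_\Omega$ is symmetric, duality gives
\begin{equation}\label{vbound}
|v(y)|\le C\,I_\sigma|f|(y)\,\min\big(1,\delta_0/|y-x_0|\big)^\alpha .
\end{equation}
The ball $B_{\delta_0/2}(x_0)$ therefore contributes at most $C$ to the integral.

Consider a shell $\rho\le|y-x_0|<2\rho$ with $\delta_0/2\le\rho\le1$, and let $R=\eps\rho$ with $\eps=\eps(\Omega)$ small. By \eqref{vbound}, the part of the shell where $\delta\ge R/2$ contributes at most $C(\delta_0/\rho)^\alpha$. The remaining part in $\Omega$ is covered by a bounded number of balls $B_R(y_0)$ with $y_0\in\partial\Omega$ and $f=0$ in $B_{8R}(y_0)$. For these balls, \eqref{vbound} and $\alpha<\sigma$ give $M(v,R)\le C\rho^{-\kappa}(\delta_0/\rho)^\alpha$. By Lemma \ref{l:strip}, they too contribute at most $C(\delta_0/\rho)^\alpha$. Now sum over dyadic $\rho$.
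\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Let $m=\|g\|_{L^\infty(\R^d\setminus\Omega)}$. Choose $\chi_t\in C_c^\infty(\Omega)$ equal to $1$ on $\{\delta\ge t\}$, with $|\nabla^j\chi_t|\le Ct^{-j}$ for $j\le2$. Let $g_t=(1-\chi_t)g$. As $t\to0$,
\[
\|g_t\|_\infty+t^2\|\nabla^2g_t\|_\infty\le Cm+o(1).
\]
It follows that $|\LL_Ag_t|\le(Cm+o(1))\,\delta^{-\sigma}$ uniformly in $\Omega$. Indeed, where $\delta\le2t$ we estimate the bonds shorter than $t$ by second differences. Where $\delta(y)>2t$, the field $g_t$ vanishes on $B_{\delta(y)/2}(y)$.

Let $f\in C_c^\infty(\Omega;\R^d)$ and $v=G_\Omega f$. We have $u-g_t\in H_0(\Omega)$, and $g_t\cdot f=0$ for small $t$. Hence
\[
\int u\cdot f=\E_A(u-g_t,v)=-\int_\Omega\LL_Ag_t\cdot v .
\]
Letting $t\to0$ and using Lemma \ref{l:L1}, we get $|\int u\cdot f|\le Cm\|f\|_{L^1}$. This proves the theorem.
\end{proof}

\section{Conclusion}

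Although the bond-based peridynamic system has no comparison principle, in the physical dimensions it has the same upper potential estimate and the same regular boundary points as the fractional Laplacian, in every bounded open set. For homogeneous Lipschitz bodies, the displacement is also stable in the maximum norm with respect to the exterior data. Wiener's criterion fails in high dimensions, and for $s\le1/2$ the weighted inequality and the thin-plate construction meet at the same threshold.

We have not determined the threshold for $s>1/2$. Our proofs use the continuity of the coefficient at the diagonal, so they do not cover the merely measurable coefficients of \cite{SM}. We have also not tracked the constants as the horizon tends to zero.

\appendix

\section{Proof of Lemma \ref{l:mellin}}

We use the following formula \cite[Chapter IV, Theorem 4.1]{SW}. If $Y_k$ is a spherical harmonic of degree $k$ and $-d<\re\lambda<0$, then the Fourier transform $\int e^{-ix\cdot\xi}\,r^\lambda Y_k\,dx$, taken in the sense of distributions, is
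\[
2^d\pi^{d/2}\,\mathfrak g_k(\lambda)\,|\xi|^{-d-\lambda}Y_k(\hat\xi),\qquad
\mathfrak g_k(\lambda)=i^{-k}2^\lambda\,\frac{\Gamma\big(\frac{k+d+\lambda}2\big)}{\Gamma\big(\frac{k-\lambda}2\big)} .
\]
We compute for $-\kappa<\re\lambda<0$. Away from the origin, both sides of the resulting identities are analytic in $-\kappa<\re\lambda<\sigma$, so they also hold for $\lambda=i\tau$.

The formula gives $m_k=\mathfrak g_k(\lambda)/\mathfrak g_k(\lambda-\sigma)$. The matrix $\II+\sigma\hat\xi\otimes\hat\xi$ acts as $1+\sigma$ on the block (i) and as $1$ on the blocks (ii). This proves the claims for those blocks.

For a plane (iii), set
\[
\ell'=\ell+d-2,\qquad P=\ell-1-\lambda,\qquad Q=\ell'+1+\lambda,\qquad N=P+Q=\ell+\ell' .
\]
The recurrence for the Gamma function gives
\[
\frac{\mathfrak g_{\ell+1}(\lambda)}{\mathfrak g_{\ell-1}(\lambda)}=-\frac QP,\qquad
\frac{\mathfrak g_{\ell+1}(\lambda-\sigma)}{\mathfrak g_{\ell-1}(\lambda-\sigma)}=-\frac{Q-\sigma}{P+\sigma}.
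\]
Define $n$ by $m_{\ell-1}=nP(Q-\sigma)$. Then $m_{\ell+1}=n(P+\sigma)Q$. For $\lambda=i\tau$ this $n$ is \eqref{n}, and $P(Q-\sigma)=z(p)$, $(P+\sigma)Q=z(p+\sigma)$.

Let $V=a_-V_-+a_+V_+$. The angular part of the Fourier transform of $r^\lambda V$ is proportional to $Pa_-V_--Qa_+V_+$. Its radial component is $-DY$, where $D=\ell'Qa_+-\ell Pa_-$. Since $NY\omega=V_-+V_+$, multiplying by \eqref{symbol} and transforming back gives $\mathcal TV=n(a_-'V_-+a_+'V_+)$, where
\[
a_-'=(Q-\sigma)\Big(Pa_--\frac{\sigma D}N\Big),\qquad
a_+'=(P+\sigma)\Big(Qa_++\frac{\sigma D}N\Big).
\]
The coordinates of $V$ are $\alpha=\ell a_-+\ell'a_+$ and $\beta=a_--a_+$. In terms of them,
\[
D=(\lambda+d-1)\alpha-\mu\beta,\qquad Pa_-+Qa_+=\alpha-(1+\lambda)\beta .
\]
So the coordinates of $n^{-1}\mathcal TV$ are
\[
\alpha'=PQ\,\alpha+\sigma(\sigma-\lambda)D,\qquad
\beta'=PQ\,\beta+\sigma\big((1+\lambda)\beta-\alpha-D\big).
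\]
For $\lambda=i\tau$ we have $w=-\lambda^2-\kappa\lambda$ and $PQ=q+w-\sigma\lambda$. Substitution gives \eqref{T}.\qed

\section{Proof of Lemma \ref{l:phase}}

We have $\psi(t)=\arctan\frac{\kappa\tau}{t(t+\kappa)+\tau^2}$. Therefore $\psi(\infty)=0$ and
\[
-\psi'(t)=(2t+\kappa)\,\frac{\kappa\tau}{|z(t)|^2}>0 .
\]
The function $g$ in \eqref{n} satisfies $4g(t+2)=z(t)g(t)$. By Stirling's formula, the argument of $g(t+\sigma)/g(t+2)$ tends to $0$ as $t\to\infty$. Hence an argument of $n$ is
\[
\varphi=\sum_{j\ge0}\big(\psi(p+\sigma+2j)-\psi(p+2+2j)\big)
=\sum_{j\ge0}\int_{t_j}^{t_j+2-\sigma}(-\psi')\,dt,\qquad t_j=p+\sigma+2j .
\]
On the other hand, $\psi(p+\sigma)=\sum_j\int_{t_j}^{t_j+2}(-\psi')\,dt$. This gives the upper bound. Since $|z(t)|$ increases with $t$ and $t_j\ge\sigma$,
\[
\frac{\int_{t_j}^{t_j+2-\sigma}(-\psi')\,dt}{\int_{t_j}^{t_j+2}(-\psi')\,dt}
\ge\frac{\int_{t_j}^{t_j+2-\sigma}(2t+\kappa)\,dt}{\int_{t_j}^{t_j+2}(2t+\kappa)\,dt}
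=(1-s)\,\frac{2t_j+\kappa+2-\sigma}{2t_j+\kappa+2}\ge c_0 .
\]
Summing over $j$ gives the lower bound.\qed

\end{document}
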